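\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{open}{Open Problem}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Flattening Single-vertex Origami: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rigid {\em single-vertex origami} with its vertex on the boundary of the paper is modeled by an open polygonal chain on the unit sphere. Panina and Streinu proved that a simple chain with $n$ edges and length $\alpha<2\pi$ can be flattened without collisions, in $O(n^2/(2\pi-\alpha))$ phases, each of which expands a subchain.

We give a simpler proof. Only the two ends of a nearly closed subchain are in danger of colliding, and any stretch covered by nearly closed subchains fits in a hemisphere, where it can be expanded. The argument needs no separating belt, and it lowers the number of phases to $O(n/(2\pi-\alpha))$.
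\end{abstract}

\section{Introduction}

This paper gives a short proof of the following theorem, conjectured by Streinu and Whiteley \cite{SW} and established by Panina and Streinu \cite{PS}:

\medskip
{\em Every non-self-intersecting folded state of a single-vertex origami, whose vertex is a boundary point of the paper with angle less than $2\pi$, can be opened flat with rigid faces and without collisions.}

\medskip\noindent
Theorem~\ref{thm:main} is the precise, quantitative statement.

\head{Expansive motions.}
Connelly, Demaine and Rote \cite{CDR} and Streinu \cite{S} showed that a simple planar chain can be straightened by a motion that decreases no distance. Streinu and Whiteley \cite{SW} carried these motions over to a hemisphere, and so unfolded closed spherical polygons of length at most $2\pi$ and open chains of length less than $\pi$. A longer open chain need not fit in a hemisphere, and its endpoints may have to approach each other.

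\head{The earlier proof.}
The only proof we know for lengths in $[\pi,2\pi)$ is that of \cite{PS}. It finds a belt around a great circle that meets at most one edge, and expands the subchain on one side of it. Most of the work goes into making the belt wide. The great circles with at most one crossing are split into classes, and one class is shown to have large measure. Polar duality turns this class into a convex spherical polygon. An inequality between area and inradius gives a large disk in the polygon, and the disk is dualized back to a belt.

\head{Our approach.}
We choose the moving subchain directly from the distances between points of the chain. Call a subchain {\em tight} if the distance between its ends is at most a small fraction of its length. We expand a maximal stretch of overlapping tight subchains. The ends of a tight subchain then do not approach each other, and all other pairs of points are too far apart to meet during a short motion. The one geometric fact to check is that the stretch lies in a hemisphere (Lemma~\ref{lem:loops}). Belts and their duals, the classes of circles and the inradius inequality are no longer needed. The progress made in a phase also ceases to depend on $n$, which saves a factor of order $n$.

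From \cite{PS} we keep the plan of expanding one subchain at a time and measuring progress by the sum of the angles. Lemma~\ref{lem:drift} is a two-point form of the displacement estimate used there. Like \cite{PS}, we average crossing numbers over great circles. This is Crofton's method, one of the classical ways to show that a closed curve shorter than $2\pi$ lies in a hemisphere (see \cite{H} for another). We assume no result of \cite{PS}.

\section{Preliminaries}

\subsection{From origami to spherical chains}

A small sphere centered at the fold vertex meets each face in a great-circle arc, and two faces collide away from the vertex exactly when their arcs do \cite{SW}. We rescale this sphere to radius $1$ and work with the arcs.

\head{Chains.}
A {\em chain} of length $\alpha$ with $n$ edges is a unit-speed path $p:[0,\alpha]\to S^2$, together with parameters $0=t_0<\dots<t_n=\alpha$, such that each $[t_{i-1},t_i]$ is mapped to a great-circle arc shorter than $\pi$. The parameters $t_1,\dots,t_{n-1}$ are its {\em joints}. A {\em motion} deforms $p$ continuously through chains with the same $t_i$, called {\em configurations} of $p$. We write $d_p(s,t)$ for the spherical distance between $p(s)$ and $p(t)$. The {\em subchain} $p[a,b]$ is the restriction of $p$ to $[a,b]$; it may begin or end inside an edge. A chain is {\em simple} if it is injective, and {\em hemispherical} if it lies in some open hemisphere.

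\head{Angles.}
Let $\theta_i(p)\in[-\pi,\pi]$ be the signed turning angle at the joint $t_i$. These angles can be prescribed freely, and they determine the configuration up to rotation. For a simple chain they lie in $(-\pi,\pi)$. Put
\[
K(p)=\sum_i|\theta_i(p)|,\qquad \|p-q\|=\sum_i|\theta_i(p)-\theta_i(q)|.
\]
A joint is {\em straight} if its angle is $0$, and {\em bent} otherwise. A chain is {\em flat} if $K=0$.

\subsection{Unfolding in a hemisphere: previous results}

A motion is {\em expansive} if every distance $d(s,t)$ is non-decreasing in time. Such a motion keeps a simple chain simple. It also moves each $\theta_i$ monotonically toward $0$, without changing its sign, because for small $h>0$ the distance $d(t_i-h,t_i+h)$ is a strictly decreasing function of $|\theta_i|$. Hence, if $q$ arises from a simple chain $p$ by expanding a subchain while all other angles are frozen, then
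\begin{equation}\label{eq:K}
\|p-q\|=K(p)-K(q).
\end{equation}

Our one external tool is the same as in \cite{PS}.

\begin{theorem}[Hemispherical expansion \cite{CDR,S,SW}]\label{thm:exp}
A simple hemispherical chain has an expansive motion whose final configuration is either flat or not hemispherical.
\end{theorem}

For a chain with $m$ edges, the pseudo-triangulation algorithm \cite{S,SW} produces such a motion in $O(m^3)$ {\em steps}, each following a mechanism with one degree of freedom. As in \cite{PS}, this count is quoted only to convert phases into steps. Since we use Theorem~\ref{thm:exp} with no restriction on the length, Section~\ref{sec:exp} recalls how it follows from the planar case.

\section{Main result: flattening chains shorter than $2\pi$}

A {\em phase} is an expansive motion of one hemispherical subchain, during which the angles at all other joints are frozen.

\begin{theorem}\label{thm:main}
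A simple spherical chain with $n$ edges and length $\alpha<2\pi$ can be flattened through simple configurations, with no $|\theta_i|$ ever increasing, in at most
\[
(n-1)\Bigl(1+\frac{5\pi\alpha}{2\pi-\alpha}\Bigr)
\]
phases of $O(n^3)$ steps each.
\end{theorem}

For $\pi\le\alpha<2\pi$ this number is at most $\frac{6\pi\alpha}{2\pi-\alpha}(n-1)$, whereas the bound of \cite{PS} is $\frac{2\pi\alpha}{2\pi-\alpha}(n+2)(n-1)$. The flat configuration is unique up to rotation, so the theorem also joins any two simple configurations by a collision-free motion.

Fix the constant
\[
\eta=\frac{2\pi-\alpha}{5\alpha},\qquad\text{so that}\qquad \alpha(1+5\eta)=2\pi .
\]
An open interval $(s,t)$ with $0\le s<t\le\alpha$ is {\em tight} for $p$ if $d_p(s,t)\le\eta\,(t-s)$.

\bigskip\noindent
{\bf Algorithm: Flattening by Expanding Tight Stretches}

\medskip
{\bf Input:} A simple chain $p$ of length $\alpha<2\pi$.

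\medskip
{\bf Output:} A collision-free motion that flattens $p$.

\medskip
{\bf Method:} While the current configuration $p$ has a bent joint $t_k$, do the following.
\begin{enumerate}
\item Let $U$ be the union of the tight intervals of $p$. If $t_k\in U$, let $(a,b)$ be the component of $U$ containing $t_k$. Otherwise let $(a,b)\subset(0,\alpha)$ be an interval shorter than $\pi$ whose only joint is $t_k$.
\item Expand $p[a,b]$ by Theorem~\ref{thm:exp}, freezing all joints outside $(a,b)$. Stop as soon as this subchain is flat or $K$ has dropped by $\eta$.
\end{enumerate}

\begin{prop}[Correctness of a phase]\label{prop:phase}
If $p$ is simple, then Step 2 can be carried out until one of its stopping conditions holds. Throughout, the expanding subchain is hemispherical and the whole chain is simple.
\end{prop}

The proof is in Section~\ref{sec:phase}.

\head{Time analysis.}
No $|\theta_i|$ ever increases, so a straight joint stays straight. A phase that ends with its subchain flat has straightened $t_k$, so there are at most $n-1$ such phases. Every other phase lowers $K$ by $\eta$. Initially $K\le(n-1)\pi$, so there are at most $(n-1)\pi/\eta$ of these. The total is at most $(n-1)(1+\pi/\eta)$, and Theorem~\ref{thm:main} follows from Proposition~\ref{prop:phase}.

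\section{Proofs}

\subsection{Chains covered by nearly closed loops}

\begin{lemma}[Covered chains are hemispherical]\label{lem:loops}
Let $q$ be a chain of length $L$, and let $c>0$ satisfy $L(1+2c)<2\pi$. If $(0,L)$ is a union of intervals $(s,t)$ with $d_q(s,t)\le c\,(t-s)$, then $q$ is hemispherical.
\end{lemma}

\begin{proof}
Choose $0<\varepsilon<L$ with $L(1+2c)+2\varepsilon<2\pi$. The given intervals, together with $[0,\varepsilon)$ and $(L-\varepsilon,L]$, form an open cover of $[0,L]$. Take a minimal finite subcover. Among three intervals with a common point, one lies in the union of the other two. So no point is covered three times, and the chosen intervals have total length at most $2L$. For each of them, with ends $s$ and $t$, join $q(s)$ to $q(t)$ by a shortest arc, its {\em chord}. The edges and chords together have length at most $L+2cL+2\varepsilon<2\pi$.

A uniformly random great circle separates two points at distance $\ell$ with probability $\ell/\pi$, since it meets a great circle through them in a uniformly random antipodal pair. The expected number of edges and chords that it crosses is therefore less than $2$. Hence some great circle avoids all vertices and chord ends, and crosses at most one of these arcs.

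Suppose that this circle crosses an edge, at $q(x)$. Then $x$ lies strictly between the ends $s,t$ of a chosen interval. As the chain has no other crossing, $q(s)$ and $q(t)$ are on opposite sides of the circle. Their chord is then crossed too, a contradiction. So the circle misses $q$.
\end{proof}

\subsection{A phase has no collisions}\label{sec:phase}

\begin{lemma}[Distances change slowly]\label{lem:drift}
For two configurations $p,q$ of a chain and any $s<t$,
\[
|d_q(s,t)-d_p(s,t)|\le (t-s)\,\|p-q\|.
\]
\end{lemma}

\begin{proof}
Change the angles one at a time. Changing $\theta_i$ by $\varphi$ rotates the part of the chain after $t_i$ by $\varphi$, about the axis through that vertex. This affects $d(s,t)$ only if $s<t_i<t$. In that case the point at $s$ is fixed, and the point at $t$ moves on a circle of radius at most $t-t_i$. So it travels at most $(t-s)|\varphi|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:phase}]
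Tightness always refers to the configuration $p$ at the start of the phase.

{\em The subchain stays hemispherical.} Let $q$ be any configuration with $\|p-q\|\le\eta$. If $t_k\in U$, then $(a,b)$ is a union of tight intervals $(s,t)$, and each has $d_q(s,t)\le2\eta(t-s)$ by Lemma~\ref{lem:drift}. Since $(b-a)(1+4\eta)<2\pi$, Lemma~\ref{lem:loops} shows that $q[a,b]$ is hemispherical. If $t_k\notin U$, the same holds because $q[a,b]$ lies at distance less than $\pi/2$ from its midpoint.

Taking $q=p$, we see that Theorem~\ref{thm:exp} applies to $p[a,b]$. By \eqref{eq:K}, the subchain remains hemispherical as long as $K$ has dropped by at most $\eta$. So the motion reaches one of the stopping conditions.

{\em The chain stays simple.} Let $q$ occur during the phase, so that $\|p-q\|\le\eta$, and let $0\le s<t\le\alpha$.
\begin{itemize}
\item If $(s,t)$ is not tight, then $d_q(s,t)\ge d_p(s,t)-\eta(t-s)>0$ by Lemma~\ref{lem:drift}.
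\item If $(s,t)$ is tight and contains a joint of $(a,b)$, then $(a,b)$ is a component of $U$ and so contains $(s,t)$. Expansiveness gives $d_q(s,t)\ge d_p(s,t)>0$.
\item Otherwise all joints in $(s,t)$ are frozen, and $d_q(s,t)=d_p(s,t)>0$.\qedhere
\end{itemize}
\end{proof}

Theorem~\ref{thm:main} is now proved.

\subsection{Background: from the plane to the hemisphere}\label{sec:exp}

This subsection contains nothing new, and a reader who takes Theorem~\ref{thm:exp} as a black box, as \cite{PS} does, can skip it. The planar result \cite[Section~3]{CDR} is the following:

\medskip
{\em For a simple open planar chain $x_0,\dots,x_m$ with no straight joint, there are vectors $v_0,\dots,v_m$ such that $(x_i-x_j)\cdot(v_i-v_j)$ is zero for $|i-j|=1$ and positive for $|i-j|\ge2$.}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Use induction on the number of edges. Erase any straight joints; the merged edges are hemispherical, hence shorter than $\pi$. If one edge remains, the chain is flat. Otherwise let $M$ be the open set of angle vectors of simple hemispherical configurations with no straight joint.

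Place a configuration from $M$ in the upper hemisphere, with vertices $r_i=\lambda_i(x_i,1)$, where $\lambda_i>0$. The planar result applies to the central projection $x_0,\dots,x_m$. We transfer it to the sphere, following \cite{SW}, by setting $\dot r_i=\lambda_i(v_i,-x_i\cdot v_i)$. Then for all $i,j$,
\[
\dot r_i\cdot r_j+r_i\cdot\dot r_j=-\lambda_i\lambda_j\,(x_i-x_j)\cdot(v_i-v_j).
\]
So these velocities are tangent to the sphere and preserve the edge lengths. They define a direction in $M$ in which every $r_i\cdot r_j$ with $|i-j|\ge2$ has negative derivative. This condition is open, and convex in the direction, so a partition of unity gives a smooth vector field satisfying it on all of $M$. In particular, the field has no zeros.

Each point of the chain is a fixed non-negative combination of two consecutive vertices, so the flow of this field is expansive. Along the maximal forward trajectory the angles are therefore monotone, and they converge to those of a simple configuration. We append this limit and rescale time to a closed interval. The limit is not in $M$, since a maximal trajectory can converge in $M$ only to a zero of the field. If it is not hemispherical, we are done. Otherwise it has a straight joint, and induction applies.
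\end{proof}

\section{Concluding remarks and open questions}

The hypothesis $\alpha<2\pi$ enters only through Lemma~\ref{lem:loops}, where the deficit $2\pi-\alpha$ pays for the chords. Each chord is charged to the length of the subchain it closes, so the number of chords does not matter. This is why $\eta$ is independent of $n$. With pseudo-triangulation mechanisms, the whole motion takes $O(n^4/(2\pi-\alpha))$ steps, in place of $O(n^5/(2\pi-\alpha))$.

The bound still grows as the deficit tends to zero, so our argument does not answer the following question from \cite{PS}.

\begin{open}
Can every simple spherical chain of length less than $2\pi$ be flattened by one-degree-of-freedom mechanisms in a number of steps that depends on $n$ alone?
\end{open}

\end{document}
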